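\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bE}{\bar E}

\begin{document}
\title[Irreducibility of Witt modules]{A short proof of the irreducibility
of generic Witt modules over $\fsl_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be an irreducible cuspidal $\gl_2$-module and $F^\alpha_{2b}(V)$ the
associated module of tensor fields on the $2$-dimensional torus. Futorny, Liu,
Lu and Zhao proved that $F^\alpha_{2b}(V)$ is irreducible over $\fsl_3$ when
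ten linear forms in its five parameters take non-integer values. We give a
short elementary proof of their theorem, based on one $2\times2$ determinant
and an induction inside $V$. The proof needs weaker hypotheses, and we show
that these are also necessary.
\end{abstract}
\maketitle

\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B20, 17B66

\section{Introduction}

The Witt algebra $\W_n$ of vector fields on the $n$-dimensional torus contains
a copy of $\fsl_{n+1}$. Shen \cite{Sh} and Larsson \cite{L} attached weight
$\W_n$-modules $F^\alpha_b(V)$ to a $\gl_n$-module $V$, and the restrictions of
these to $\fsl_{n+1}$ are called \emph{Witt modules}. Each of their weight
spaces is a copy of $V$. For infinite dimensional $V$ they are therefore not
covered by Mathieu's classification \cite{M}.

In 2016, Futorny, Liu, Lu and Zhao \cite[Theorem 3.2]{FLLZ} showed that for
$n=2$ and cuspidal $V$ these modules are irreducible under explicit genericity
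conditions. This gave irreducible weight $\fsl_3$-modules which are not
Gelfand--Tsetlin modules. They first prove that a proper submodule would be
spanned by vectors of minimal length. They then derive four recurrences for the
coefficients of these vectors and show that the recurrences are incompatible.
Recently, Grantcharov, Hartwig and Nguyen \cite{GHN} parametrized all
irreducible weight $\fsl_3$-modules outside the Gelfand--Tsetlin categories by
rational difference systems.

In this paper we prove the theorem of \cite{FLLZ} without the spanning
statement and without the recurrences. We map all weight spaces onto $V$ in
such a way that a nonzero submodule goes to a subspace $U\subset V$ invariant
under four operators, which depend on a parameter $\gamma$. The main
observation is that $U+HU$, where $H=\frac12(E_{11}-E_{22})$, is a subspace of
the same kind with parameter $\gamma-1$. It contains shorter vectors than $U$,
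so by induction it equals $V$, and a $2\times2$ determinant then gives $U=V$.
The whole proof is in Section~3. Section~4, which is not needed for it, shows
that our hypotheses cannot be weakened.

Several ingredients come from earlier work. The determinant, and the moves
between weight spaces in Lemma~\ref{gen}, are taken from the proof of
\cite[Lemma 3.1]{FLLZ}. Identifying weight spaces by means of commuting root
vectors is the idea behind the localization in \cite{M}. G.~Liu and Y.~Li
\cite{LL1} related this localization to the minimal finite $W$-algebra. Up to
the signs of $E_{12}$ and $E_{21}$, our four operators generate the action of
that algebra on $V$ through the Miura type map of G.~Liu and M.~Li
\cite[Lemma 2.5]{LL2}, who studied it for finite dimensional $V$. The passage
from $U$ to $U+HU$ is an elementary analogue of the translation principle
\cite{J}. No result of these works is assumed below.

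\section{Witt modules from $\gl_n$-modules}

We write $\Z_+$ for the set of nonnegative integers, $e_1,\dots,e_n$ for the
standard basis of $\C^n$, and $E_{ij}$ for the matrix units of $\gl_n$.

\subsection{Modules over $\W_n$}
Let $A_n=\C[t_1^{\pm1},\dots,t_n^{\pm1}]$ and
$\partial_j=t_j\frac{\partial}{\partial t_j}$. The Lie algebra $\W_n$ is
spanned by the derivations $D(u,r)=t^r\sum_ju_j\partial_j$ with $u\in\C^n$,
$r\in\Z^n$. Let $\alpha\in\C^n$, and let $V$ be a $\gl_n$-module with
$\sum_iE_{ii}$ acting by $b\in\C$. The $\W_n$-module $F^\alpha_b(V)$ is the
space $V\otimes A_n$ with
\begin{equation}\label{tensor}
D(u,r)(v\otimes t^m)=\Big(\sum_ju_j(m_j+\alpha_j)v
+\sum_{i,j}r_iu_jE_{ij}v\Big)\otimes t^{m+r}.
\end{equation}

\subsection{Restricting to $\fsl_{n+1}$}
The subalgebra $\fsl_{n+1}\subset\W_n$ has the Cartan subalgebra
$\bigoplus_j\C\partial_j$ and the root vectors
\begin{equation}\label{emb}
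\begin{gathered}
\bE_{ij}=D(e_j,e_i-e_j),\qquad \bE_{n+1,i}=D(e_i,-e_i),\\
\bE_{i,n+1}=-D(e_1+\dots+e_n,e_i),
\end{gathered}
\end{equation}
where $1\le i\ne j\le n$. The weight spaces of $F^\alpha_b(V)$ are the spaces
$V\otimes t^m$, and every $\fsl_{n+1}$-submodule is the sum of its
intersections with them.

\section{From cuspidal $\gl_2$-modules to irreducible $\fsl_3$-modules}

From now on $n=2$, and $\lambda,b,c,\alpha_1,\alpha_2$ are complex numbers with
$c\pm\lambda\notin\Z$. The cuspidal $\gl_2$-module $V$ has a basis $v_x$,
$x\in\lambda+\Z$, on which $E_{11}=b+H$, $E_{22}=b-H$ and
\begin{equation}\label{V}
Hv_x=xv_x,\quad E_{12}v_x=(c+x)v_{x+1},\quad E_{21}v_x=(c-x)v_{x-1}.
\end{equation}
(The vector $v_{\lambda+i}$ is called $v_i$ in \cite{FLLZ}.) The coefficients
$c\pm x$ never vanish. Put
$$P=E_{12}+H,\qquad Q=E_{21}-H.$$
We label the weight spaces of $F^\alpha_{2b}(V)$ by $p=m_1+\alpha_1-b$ and
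$q=m_2+\alpha_2-b$, writing $v(p,q)=v\otimes t^m$ and $V(p,q)=V\otimes t^m$.
By \eqref{tensor} and \eqref{emb},
\begin{equation}\label{act}
\begin{aligned}
\bE_{31}v(p,q)&=\big((p-H)v\big)(p-1,q),\\
\bE_{32}v(p,q)&=\big((q+H)v\big)(p,q-1),\\
\bE_{12}v(p,q)&=\big((P+q)v\big)(p+1,q-1),\\
\bE_{21}v(p,q)&=\big((Q+p)v\big)(p-1,q+1),\\
\bE_{13}v(p,q)&=-\big((P+p+q+3b)v\big)(p+1,q),\\
\bE_{23}v(p,q)&=-\big((Q+p+q+3b)v\big)(p,q+1).
\end{aligned}
\end{equation}
Our hypotheses will be
\begin{gather}
\alpha_1-b-\lambda,\quad \alpha_2-b+\lambda\notin\Z,\label{A}\\
\alpha_1+2b,\quad \alpha_2+2b,\quad \alpha_1+\alpha_2+b\pm c\notin\Z,\label{B}\\
3b-2-k\notin\{c,1-c\}\quad\text{for all }k\in\Z_+.\label{C}
\end{gather}
Condition \eqref{A} says that $p-x$ and $q+x$ are never integers, and \eqref{B}
says the same of $p+3b$, $q+3b$ and $p+q+3b\pm c$. The hypotheses in
\cite{FLLZ} are \eqref{A}, \eqref{B} and $c\pm3b\notin\Z$, the last of which
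implies \eqref{C}.

\begin{lemma}\label{det}
If $\gamma\notin\{c,1-c\}$, then $(P+\gamma)V+(Q+\gamma)V=V$.
\end{lemma}

\begin{proof}
For every $x$, the system
\begin{equation}\label{pair}
\begin{aligned}
(P+\gamma)v_x&=(\gamma+x)v_x+(c+x)v_{x+1},\\
(Q+\gamma)v_{x+1}&=(c-x-1)v_x+(\gamma-x-1)v_{x+1}
\end{aligned}
\end{equation}
has determinant $(\gamma-c)(\gamma+c-1)\ne0$, so it can be solved for $v_x$.
\end{proof}

\begin{lemma}\label{gen}
Assume \eqref{A} and \eqref{B}. A submodule $W$ which contains some $v_x(p,q)$
is equal to $F^\alpha_{2b}(V)$.
\end{lemma}

\begin{proof}
Modulo $\C v_x(p,q)$, the operators $\bE_{13}\bE_{31}$ and $\bE_{23}\bE_{32}$
send $v_x(p,q)$ to the nonzero vectors
$$-(p-x)(c+x)v_{x+1}(p,q)\quad\text{and}\quad-(q+x)(c-x)v_{x-1}(p,q).$$
Hence the set $S=\{(p,q)\mid V(p,q)\subset W\}$ is not empty.

Let $(p,q)\in S$. Since $p-H$ and $q+H$ are invertible, $S$ contains $(p-1,q)$
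and $(p,q-1)$. It then contains $(p+1,q-1)$ and $(p-1,q+1)$, because
\begin{align*}
\bE_{12}v(p,q)+\bE_{13}v(p,q-1)&=(1-p-3b)\,v(p+1,q-1),\\
\bE_{21}v(p,q)+\bE_{23}v(p-1,q)&=(1-q-3b)\,v(p-1,q+1).
\end{align*}
Finally, Lemma~\ref{det} with $\gamma=p+q+3b$ gives
$$\bE_{13}V(p,q)+\bE_{23}V(p+1,q-1)=V(p+1,q).$$
So $S$ is invariant under translation by $\pm(1,0)$ and $\pm(1,-1)$, and $W$
contains every weight space.
\end{proof}

For $\gamma\in\C$, call a subspace $U\subset V$ \emph{$\gamma$-stable} if it is
invariant under
$$P,\qquad Q,\qquad (P+\gamma)H,\qquad (Q+\gamma)H.$$
Equivalently, $P+\gamma$ and $Q+\gamma$ map $U+HU$ into $U$. From
$E_{12}H=(H-1)E_{12}$ and $E_{21}H=(H+1)E_{21}$ we get
\begin{equation}\label{shift}
\begin{aligned}
(P+\gamma-1)H&=(H-1)(P+\gamma)+\gamma,\\
(Q+\gamma-1)H&=(H+1)(Q+\gamma)-\gamma.
\end{aligned}
\end{equation}

\begin{lemma}\label{key}
If $\gamma-k\notin\{c,1-c\}$ for all $k\in\Z_+$, then $V$ is the only nonzero
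$\gamma$-stable subspace.
\end{lemma}

\begin{proof}
Let $U$ be $\gamma$-stable and $0\ne u\in U$. We use induction on the number
$\ell$ of basis vectors occurring in $u$, for all such $\gamma$ and $U$ at
once. Let $v_x$ occur in $u$. If $\ell=1$, then $v_x\in U$. Applying $P$ and
$Q$ gives $v_{x\pm1}\in U$, and so on, whence $U=V$.

If $\ell>1$, then $U'=U+HU$ contains $(H-x)u$, in which exactly $\ell-1$ basis
vectors occur. Since $P+\gamma$ and $Q+\gamma$ map $U'$ into $U$, the space
$U'$ is invariant under $P$, $Q$ and the right hand sides of \eqref{shift}.
Thus $U'$ is $(\gamma-1)$-stable, and $U'=V$ by induction. By Lemma~\ref{det},
$U\supset(P+\gamma)V+(Q+\gamma)V=V$.
\end{proof}

\begin{theorem}\label{main}
Let $V$ be given by \eqref{V} with $c\pm\lambda\notin\Z$, and assume \eqref{A}
and \eqref{B}. If \eqref{C} holds, in particular if $c\pm3b\notin\Z$, then
$F^\alpha_{2b}(V)$ is an irreducible $\fsl_3$-module.
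\end{theorem}

\begin{proof}
For $z\notin\Z$ write $z!=\Gamma(z+1)$, so that $z!=z\cdot(z-1)!\ne0$. By
\eqref{A} we can define a linear map $\pi:F^\alpha_{2b}(V)\to V$, bijective on
each weight space, by
$$\pi\big(v_x(p,q)\big)=(-1)^{x-\lambda}\,(p-x)!\,(q+x)!\;v_x .$$
Let $w\in V(p,q)$, $u=\pi(w)$ and $\sigma=p+q+3b$. Applying $\pi$ to
\eqref{act} with $v=v_x$, we find
\begin{equation}\label{pi}
\begin{aligned}
\pi(\bE_{31}w)&=\pi(\bE_{32}w)=u,\\
\pi(\bE_{12}w)&=(p+1-P)u,\\
\pi(\bE_{21}w)&=(q+1-Q)u,\\
\pi(\bE_{13}w)&=\big(E_{12}(q+1+H)-(\sigma+H)(p+1-H)\big)u\\
&=\big((P+3b-2)H+(q+1)P-(p+1)\sigma\big)u,\\
\pi(\bE_{23}w)&=\big(E_{21}(p+1-H)-(\sigma-H)(q+1+H)\big)u\\
&=\big(-(Q+3b-2)H+(p+1)Q-(q+1)\sigma\big)u.
\end{aligned}
\end{equation}

Now let $W$ be a nonzero submodule. It is spanned by weight vectors, so
$\pi(W)$ is nonzero and, by \eqref{pi}, $(3b-2)$-stable. Lemma~\ref{key} gives
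$\pi(W)=V$. Choose $w\in W$ with $\pi(w)=v_\lambda$. Applying suitable powers
of $\bE_{31}$ and $\bE_{32}$ to the weight components of $w$, we move them all
into one space $V(p,q)$ without changing $\pi(w)$. Then $w$ is a nonzero
multiple of $v_\lambda(p,q)$, and $W=F^\alpha_{2b}(V)$ by Lemma~\ref{gen}.
\end{proof}

\begin{remark}
Condition \eqref{C} excludes only $3b-c\in2+\Z_+$ and $3b+c\in3+\Z_+$. All
other integer values of $c\pm3b$ are allowed in Theorem~\ref{main}.
\end{remark}

\section{Irreducible versus reducible Witt modules}

We now check that Theorem~\ref{main} accounts for all irreducible members of
the family. We still assume $c\pm\lambda\notin\Z$.

\begin{proposition}
If one of the conditions \eqref{A}, \eqref{B}, \eqref{C} fails, then the
$\fsl_3$-module $M=F^\alpha_{2b}(V)$ is reducible.
\end{proposition}

\begin{proof}
Suppose that \eqref{A} fails, say $p-x\in\Z$. When \eqref{act} is applied to
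$v_x(p,q)$, every term which lowers $p-x$ lowers it by $1$ and has coefficient
$p-x$. So the vectors $v_x(p,q)$ with $p-x\ge0$ span a nonzero proper
submodule. The case $q+x\in\Z$ is the same. From now on we assume \eqref{A}.

By \eqref{pair}, $(P+\gamma)V$ has codimension $1$ in $V$ if
$\gamma+\lambda\notin\Z$, and so does $(Q+\gamma)V$ if
$\gamma-\lambda\notin\Z$. For $\gamma\in\{c,1-c\}$ both statements apply, and
the two hyperplanes coincide because the determinant vanishes.

Suppose that \eqref{B} fails. Each of $p$, $q$ and $p+q$ defines a grading
$M=\bigoplus_d M_d$ and a compatible grading
$\fsl_3=\g_{-1}\oplus\g_0\oplus\g_1$. By the PBW theorem, the submodule
generated by $M_d$ meets $M_{d+1}$ in $\g_1M_d$. So it suffices to find a
grading and a degree $d$ with $\g_1M_d\ne M_{d+1}$. If $\alpha_1+2b\in\Z$,
grade by $p$ and take $d=1-3b$. Then $\g_1=\C\bE_{12}+\C\bE_{13}$, and
$\g_1M_d$ meets $V(d+1,q-1)$ in the hyperplane $(P+q)V$. The case
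$\alpha_2+2b\in\Z$ is symmetric. In the remaining cases, grade by $p+q$ and
choose $d$ with $\gamma=d+3b\in\{c,1-c\}$. Then $\g_1=\C\bE_{13}+\C\bE_{23}$,
and $\g_1M_d$ meets each weight space of $M_{d+1}$ in the hyperplane
$(P+\gamma)V$.

Finally, suppose that $\gamma_0=3b-2-k\in\{c,1-c\}$ with $k\in\Z_+$. The
hyperplane $(P+\gamma_0)V=(Q+\gamma_0)V$ is $\gamma_0$-stable. If $U$ is any
$(\gamma-1)$-stable subspace of finite codimension, then
$$U^-=\{u\in U\mid Hu\in U\}$$
also has finite codimension. By \eqref{shift}, $P+\gamma$ and $Q+\gamma$ map
$U$ into $U^-$. As $U^-+HU^-\subset U$, the space $U^-$ is $\gamma$-stable.
After $k$ such steps we obtain a nonzero proper $(3b-2)$-stable subspace
$U\subset V$. By \eqref{pi},
$\bigoplus_{p,q}\big(V(p,q)\cap\pi^{-1}(U)\big)$ is a nonzero proper submodule
of $M$.
\end{proof}

\end{document}
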